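# Identifying unweighted causal effects from repeated subjective ordinal outcomes

Claude

*Autonomous unpublished manuscript*

## Abstract

A regression of a subjective ordinal response on a randomized treatment gives each person's causal effect an unknown weight, and need not reveal even the sign of the average effect. This paper shows how to remove the weights when the same people answer repeatedly on a scale with three or more categories. Each individual has their own reporting function and treatment effects, treatments may be binary, and transitory shocks have a common but unknown distribution. Under a support condition, I characterize exactly when a long panel identifies all individual effects up to one common scale. Failure requires a form of equal spacing shared across respondents, so continuous heterogeneity in scale use guarantees identification. For finite panels with sufficiently heterogeneous thresholds, I construct an estimand that converges to the unweighted average effects as waves are added. Convergence is geometric for analytic shock distributions and bounded thresholds, and its rate is optimal over Hölder classes. With a continuous treatment and a continuous response scale, two waves suffice.

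## 1 Introduction

Economists often evaluate a policy by asking people how satisfied, healthy or happy they are on a short ordered scale. What they want to learn is the effect on the latent variable $H$ behind the answer, and above all the population mean of that effect.

Bond and Lang (2019) show that a cross-section of such answers generally cannot sign a difference in mean $H$, even if everyone uses the scale in the same way. Goff (2022) shows what survives when treatment is randomized and reporting functions differ across people: regressions recover positively weighted averages of causal effects. The weights are unknown, fall on respondents near a threshold, and can differ from one discrete treatment to the next. Goff bounds comparisons involving discrete treatments by assuming linear reporting and a limit of many categories, and leaves weaker assumptions to future work. The problem matters in practice. In a large replication study, Kaiser and Lepinteur (2026) find that modest nonlinearity in scale use moves estimated trade-offs substantially.

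This paper shows that the unweighted average effect, and the whole distribution of effects, can be identified from repeated reports. I consider the model

$$R_{it}=r_i(H_{it}),\qquad H_{it}=h_i(X_{it})+\varepsilon_{it}. \tag{1}$$

The reporting function $r_i$ is weakly increasing and the potential outcome function $h_i$ is unrestricted. They may be correlated with each other and with treatment. The shocks $\varepsilon_{it}$, which I call mood, have an unknown distribution function $F$.

The idea is that a scale with three categories measures each effect twice. Let $u_{irx}$ be the probability that $i$ answers $r$ or lower under treatment $x$. Then

$$F^{-1}(u_{ir0})-F^{-1}(u_{irx})=h_i(x)-h_i(0)\quad\text{for every threshold } r. \tag{2}$$

The right side does not depend on $r$. An incorrect guess of $F$ will usually make the thresholds disagree about the size of the effect.

I obtain three sets of results. First, Theorem 1 gives a necessary and sufficient condition for this agreement to determine every individual's effect up to one common scale. The condition holds whenever the distance between two adjacent thresholds is continuously distributed across people. No continuous regressor is needed, and the number of categories is fixed. Corollary 1 extends the result to the group comparisons studied by Bond and Lang.

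Second, Theorem 2 treats finite panels. I replace $F^{-1}$ by polynomials chosen to make two thresholds agree as closely as possible. At degree one this reproduces a ratio of ordinary regression contrasts. As the degree grows it converges to the ratio of unweighted average effects, as fast as polynomials can approximate $F^{-1}$. Theorem 3 gives a lower bound that holds even if $F$ is known. Over Hölder classes the two rates match.

Third, Theorem 4 treats continuous treatments with only two waves. The direction of change in a person's report weights all individuals almost equally when no single answer is very likely, and exactly equally on a continuous scale.

These results require more than Goff's do. Treatment must vary within individuals, and the shape of the mood distribution must be common to them. The latter restriction fixes the units of $H$. It is testable, and it is already imposed, in parametric form, by fixed-effects ordered logit and probit models.

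*Outline of paper:* Section 2 presents the model. Sections 3, 4 and 5 consider long panels, finite panels and two waves. Appendix A relates the results to Bond and Lang (2019), and Appendix B to other earlier work. Appendix C allows volatility to differ across people, and the mood distribution to depend on treatment. Proofs are in Appendix D.

## 2 Model

The researcher observes the joint distribution of the reports and treatments $(R_{it},X_{it})_{t\ge1}$ of a randomly drawn individual. Reports lie in $\{0,\dots,\bar R\}$. Until Section 5, treatments lie in a finite set $\{0,\dots,J\}$, with $0$ as the baseline. Its elements can be different programs or different doses.

The panel has *length $n$* if each individual is observed at least $n$ times under each treatment. It is *long* if this holds for every $n$. If only some individuals change treatment, the results apply to that subpopulation.

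### 2.1 Causal parameters of interest

Let $\Delta_{ix}:=h_i(x)-h_i(0)$ and $\Delta_i:=(\Delta_{i1},\dots,\Delta_{iJ})$. Since $H$ has no natural unit, the most one can learn is $\lambda\Delta_i$ for a constant $\lambda>0$ common to all individuals and treatments. This determines the distribution of effects up to scale. When means exist, it also determines the sign of each $\mathbb E[\Delta_{ix}]$ and the ratios

$$\theta_x:=\frac{\mathbb E[\Delta_{ix}]}{\mathbb E[\Delta_{i1}]}.$$

For example, if treatment 1 is a cash transfer, $\theta_x$ values program $x$ against cash with every person counted equally.

### 2.2 Model assumptions

The first assumption is Goff's, with thresholds taken to be finite.

**Assumption MONO (weakly increasing reporting).** *Each $i$ has real thresholds $\tau_i(0)\le\dots\le\tau_i(\bar R-1)$ such that $r_i(h)\le r$ if and only if $h\le\tau_i(r)$.*

**Assumption MOOD (common transitory shocks).** *Conditional on $h_i$, $r_i$ and the treatment path, the $\varepsilon_{it}$ are independent with distribution function $F$. The function $F$ is unknown, continuous and strictly increasing on $\mathbb R$.*

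Treatment need not be independent of reporting style or of $h_i$. It must be unrelated to mood.

Let $A_{ir}:=\tau_i(r)-h_i(0)$, and call the differences $A_{ir}-A_{i,r-1}$ the *gaps* of individual $i$. The response probabilities in (2) are

$$u_{irx}=F(A_{ir}-\Delta_{ix}).$$

For a function $\psi$ and a number $d$, I write $D_d\psi(a):=\psi(a)-\psi(a-d)$.

## 3 What is identified from a long panel

### 3.1 The observationally equivalent structures

In a long panel each $u_{irx}$ is the limit of an observed frequency. A *rival* is any structure that satisfies MONO and MOOD and generates the same distribution of the data. Through (2), a rival with mood distribution $\tilde F$ assigns effects $\tilde\Delta_i$ to the individual with probabilities $u_i$.

**Lemma 1.** *A continuous, strictly increasing distribution function $\tilde F$ belongs to a rival if and only if $\psi:=\tilde F^{-1}\circ F$ satisfies, with probability one,*

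$$D_{\Delta_{ix}}\psi(A_{ir})=D_{\Delta_{ix}}\psi(A_{is})\quad\text{for all } r,s,x. \tag{3}$$

*The rival then assigns $\tilde A_{ir}=\psi(A_{ir})$ and $\tilde\Delta_{ix}=D_{\Delta_{ix}}\psi(A_{ir})$.*

Say that *effects are identified up to scale* if every rival has $\tilde\Delta_i=\lambda\Delta_i$ almost surely for some constant $\lambda>0$.

### 3.2 A necessary and sufficient condition

**Assumption LEVEL (full support of baseline happiness).** *The support of $(A_{i0},\dots,A_{i,\bar R-1},\Delta_i)$ is unchanged when the same constant is added to every $A_{ir}$.*

LEVEL holds if $A_{i0}$ has full support conditional on the gaps and effects. Like a rank condition, it describes the true population and is not imposed on rivals. Section 4 does without it.

**Definition.** *A number $c>0$ is a* grid *if, with probability one, either all of $i$'s gaps or all of $i$'s effects are integer multiples of $c$. The grid* contains the effects *if the second alternative holds with probability one.*

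**Theorem 1.** *Assume MONO, MOOD and LEVEL, and let the panel be long.*

*(i) Effects are identified up to scale if and only if every grid contains the effects.*

*(ii) The distribution $F$ and the thresholds $A_{ir}$ are identified up to a common increasing affine transformation if and only if there is no grid.*

**Intuition for Theorem 1:** Equation (3) says that $\psi$ vanishes when differenced once by a gap and once by an effect. An increasing solution can depart from a line only by oscillations. An oscillation of period $c$ escapes detection for a given person only if that person's gaps or effects are multiples of $c$. It escapes detection for everyone only if $c$ is a grid.

A binary scale has no gaps, so every $c$ is a grid and nonzero effects are never identified up to scale. Three categories can be enough:

**Corollary 1.** *Under the assumptions of Theorem 1, suppose that some gap has an atomless distribution, or that everyone shares a reporting function with two gaps whose ratio is irrational.*

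*(a) Effects are identified up to scale.*

*(b) Suppose also that some $\Delta_{ix}$ is atomless. Let $G_i$ be an observed, time-invariant group indicator, with MOOD holding conditional on $G_i$. Maintain that $\mathbb E[\tau_i(r)\mid G_i]$ is constant for one given $r$, and that the relevant means exist. Then*

$$\mathbb E[h_i(0)\mid G_i=1]-\mathbb E[h_i(0)\mid G_i=0]$$

*is identified up to the same positive scale.*

Part (b) ranks groups by mean happiness. It needs one threshold to agree across groups on average, and leaves the others free.

The leading case of failure is the one that cardinal analyses assume: everyone spaces the categories equally, with the same step. Even there the ambiguity is limited.

**Corollary 2.** *Under the assumptions of Theorem 1, suppose that some $\Delta_{ix}$ is atomless, and that $c$ is the largest number of which all gaps are almost surely multiples. Then every rival has a $\lambda>0$ such that $|\tilde\Delta_{ix}/\lambda-\Delta_{ix}|<c$ for all $x$, almost surely.*

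## 4 What is identified from a finite panel

With finitely many waves the $u_{irx}$ are not observed. However, expectations of polynomials in them are. For example, $\mathbb E[u_{ir0}^2]$ is the probability that two baseline reports are both at most $r$.

### 4.1 Agreement between thresholds controls the bias

Fix two thresholds $r<s$. Abbreviate $A_i:=A_{ir}$, $B_i:=A_{is}$, $u_{ix}:=u_{irx}$ and $v_{ix}:=u_{isx}$. The next assumption replaces both LEVEL and the grid condition.

**Assumption RICH (heterogeneous thresholds).** *There are constants $M>0$, $\rho\in[0,1)$ and $\kappa\in(0,1]$, and a bounded interval $I$ of length at least $4M$, such that almost surely $|\Delta_{ix}|\le M$ for all $x$, and:*

*i) for all square-integrable $f$ and $g$,*
$$\mathbb E[(f(A_i)-g(B_i))^2\mid\Delta_i]\ge(1-\rho^2)\operatorname{Var}(f(A_i)\mid\Delta_i);$$

*ii) the distribution of $A_i$ given $\Delta_i$ is at least $\kappa$ times the uniform distribution on $I$.*

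Part i) says that the conditional maximal correlation between the two thresholds is at most $\rho$. Part ii) is an overlap condition. Effects may be constant, discrete or continuous, and may be correlated with the thresholds.

For example, suppose the conditional density of $(A_i,B_i)$ is supported on a fixed triangle $\{a_0\le a\le b\le a_1\}$ with $a_1-a_0>4M$, and lies there between two positive constants. Then RICH follows by comparison with the uniform distribution on the triangle, whose maximal correlation is $1/2$.

Given a pair of polynomials $P=(P_1,P_2)$, define two *scored effects* with components

$$S^A_{ix}(P):=P_1(u_{i0})-P_1(u_{ix}),\qquad S^B_{ix}(P):=P_2(v_{i0})-P_2(v_{ix}).$$

For random vectors in $\mathbb R^J$, let $\langle Y,Y'\rangle:=\mathbb E[Y\cdot Y']$ and $\|Y\|^2:=\langle Y,Y\rangle$. The disagreement between the two thresholds is

$$Q(P):=\|S^A(P)-S^B(P)\|^2.$$

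The following inequality is the main step. Its constant does not depend on the degree of $P$, on $F$, or on the number of treatments.

**Lemma 2.** *Assume MONO, MOOD and RICH, and let $K:=\sqrt{5/(\kappa(1-\rho^2))}$. For every $P$ there is a real number $\mu$ such that*

$$\|S^A(P)-\mu\Delta\|\le K\sqrt{Q(P)}.$$

Lemma 2 is already useful with two waves per treatment. If $P_1(u)=u$, then $\mathbb E[S^A_{ix}]$ is the effect of treatment on the probability of answering above $r$. Up to sign, this is the estimand of Goff's Theorem 2. For linear $P_2$, two waves also identify $Q(P)$. Given $\rho$ and $\kappa$, the data therefore bound how far these regression contrasts can be from a common multiple of the unweighted average effects.

### 4.2 An estimand for unweighted average effects

Let $Z_i:=(u_{i0}-u_{ix})_{x=1}^J$. Let $P^{(m)}$ be any solution of

$$\min_{\deg P_1,\ \deg P_2\le m}Q(P)\quad\text{subject to}\quad\langle S^A(P),Z\rangle=1. \tag{4}$$

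This is a least-squares problem in $2m$ coefficients with one linear constraint. It requires no knowledge of $F$, $\rho$ or $\kappa$.

Since $Z_{ix}$ has the sign of $\Delta_{ix}$, the constants

$$\lambda:=\frac1{\langle\Delta,Z\rangle},\qquad\gamma:=\frac{\langle\Delta,Z\rangle}{\|\Delta\|\,\|Z\|}$$

are positive whenever $\|\Delta\|>0$. Let $e_m$ be the error attained by a researcher who knew the true structure and chose the best polynomials:

$$e_m:=\min_{\deg P_1,\ \deg P_2\le m}\max\{\|S^A(P)-\Delta\|,\ \|S^B(P)-\Delta\|\}.$$

**Theorem 2.** *Assume MONO, MOOD and RICH, with $\|\Delta\|>0$.*

*(i) A panel of length $2m$ identifies problem (4), and the means and covariances of $S^A_i(P)$ for every $P$ of degree at most $m$.*

*(ii) $e_m\to0$. Whenever $e_m\le\gamma\|\Delta\|/2$, problem (4) has a solution, and every solution satisfies*

$$\big\|\lambda^{-1}S^A(P^{(m)})-\Delta\big\|\le\frac{8K}{\gamma}\,e_m. \tag{5}$$

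*(iii) Consequently $\mathbb E[S^A_{ix}(P^{(m)})]=\lambda\,\mathbb E[\Delta_{ix}]+O(e_m)$. If $\mathbb E[\Delta_{i1}]\ne0$, then*

$$\frac{\mathbb E[S^A_{ix}(P^{(m)})]}{\mathbb E[S^A_{i1}(P^{(m)})]}=\theta_x+O(e_m).$$

Convergence requires neither smoothness of $F$ nor bounded thresholds. The bound (5) concerns individual effects, so it also covers their variances and correlations. In a long panel it recovers $\lambda\Delta_i$ itself without LEVEL.

For rates, suppose that all $u_{ix}$ and $v_{ix}$ lie in a compact interval $\mathcal U\subset(0,1)$. By (2),

$$e_m\le2\sqrt J\min_{\deg p\le m}\ \max_{u\in\mathcal U}|F^{-1}(u)-p(u)|.$$

By Jackson's theorem this is $O(m^{-\alpha})$, uniformly over any ball in the Hölder space $C^\alpha(\mathcal U)$. By Bernstein's theorem it decays geometrically if $F^{-1}$ is analytic on $\mathcal U$ (see DeVore and Lorentz 1993 for both).

*Example:* If mood happens to be logistic and $\mathcal U=[0.1,0.9]$, the bias is $O(2^{-m})$. The bound halves with every two additional waves per treatment, although the researcher does not know that $F$ is logistic.

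*Remark:* The proof shows that $Q(P^{(m)})\le16\lambda^2e_m^2$. The model thus has the testable implication that the minimized disagreement tends to zero.

### 4.3 The rate cannot be improved

Define

$$\epsilon_n(F):=\min_{\deg p\le n}\int_{-1}^1|y-p(F(y))|\,dy.$$

This is positive unless $F^{-1}$ is a polynomial of degree at most $n$ on $[F(-1),F(1)]$.

**Theorem 3.** *Let $J=2$ and $\bar R\ge2$, and fix $F$ and $n$. There are two populations, both with mood distribution $F$ and with $\Delta_{i1}=1$, such that:*

*(i) both satisfy MONO, MOOD and RICH with $M=2$, $\kappa=1/3$ and $\rho^2=16/17$;*

*(ii) they generate the same distribution of data with $n$ waves per treatment;*

*(iii) $\theta_2=\epsilon_n(F)/4$ in one and $\theta_2=-\epsilon_n(F)/4$ in the other.*

**Corollary 3.** *Fix $\alpha>1$ and a sufficiently large constant $C$. Consider the structures with $J=2$ that satisfy the assumptions in Theorem 3(i), have $\mathbb E[\Delta_{i1}]\ge1$, and have all $u_{ix},v_{ix}\in[1/4,3/4]$. Require $F^{-1}$ to have derivative at least $1$ and $C^\alpha$ norm at most $C$ on this interval. With $n$ waves per treatment, the smallest worst-case error of any estimand for $\theta_2$ has exact order $n^{-\alpha}$. The estimand of Theorem 2 with $m=\lfloor n/2\rfloor$ attains this order.*

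## 5 What is identified from two waves with continuous variation in $X$

Now let treatments range over an open convex set $\mathcal X\subseteq\mathbb R^k$.

**Assumption REG (two randomized waves).** *The pair $(X_{i1},X_{i2})$ is independent of $(h_i,r_i)$ and has full support on $\mathcal X^2$. Each $h_i$ is continuously differentiable, with $\mathbb E\sup_x|\nabla h_i(x)|<\infty$. The distribution $F$ has a log-concave density $f$.*

Define

$$\Gamma(x,x'):=\mathbb E[\operatorname{sign}(R_{i2}-R_{i1})\mid X_{i1}=x,\ X_{i2}=x'].$$

Let $p_i^*(x)$ be the probability of $i$'s most likely answer under treatment $x$.

**Theorem 4.** *Under MONO, MOOD and REG,*

$$\nabla_{x'}\Gamma(x,x')\big|_{x'=x}=\Big(2\int f^2\Big)\,\mathbb E[w_i(x)\nabla h_i(x)],\qquad\text{where}\quad 1-p_i^*(x)\le w_i(x)\le1.$$

*If instead reports are real numbers and each $r_i$ is strictly increasing, the same formula holds with $w_i(x)=1$.*

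The constant $2\int f^2$ does not depend on $x$. On a continuous scale, integrating along a segment therefore identifies $\mathbb E[h_i(x_1)-h_i(x_0)]$ for every pair $x_0,x_1$, up to one common scale.

**Intuition for Theorem 4:** Mean regression weights a person by how many thresholds lie near their happiness, so the weight grows as their scale gets finer. The sign of a change responds only when the two waves are nearly tied in $H$. On a fine scale the chance of a near tie depends on $F$ alone.

## 6 Conclusion

Repeated ordinal reports can identify unweighted causal effects on a latent outcome, including the effects of discrete treatments. The analysis needs neither linear reporting, common thresholds, homogeneous effects nor a parametric distribution. It relies on a common shape for transitory shocks, and on variation in scale use to reveal that shape.

For practice, the results favor designs that offer at least three categories, vary treatment within individuals, and repeat the question under each treatment. I have studied identification only. Choosing $m$ in a finite sample, and inference when $m$ grows with the sample, remain open.

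## Appendix A: Reconciling the results with Bond and Lang (2019)

Bond and Lang observe that an increasing transformation of $H$ and of the thresholds leaves reports unchanged, but can reverse a comparison of means. That remains true here, and no data can exclude such a transformation. Some restriction must define the units in which a mean is taken.

MOOD asserts that there is a scale on which transitory shocks are additive and alike across people. One might expect many such scales to exist, since $F$ is unrestricted. With a binary question this is so: condition (3) is empty, and every $\tilde F$ fits the data even in a long panel. Theorem 1 shows that with a third category and no grid, the scale is unique up to an affine transformation. A reader who prefers another cardinalization can treat the results as statements about this particular, empirically determined one.

Other responses to Bond and Lang compare medians (Chen et al. 2022), use response times (Liu and Netzer 2023), or add calibration questions (Benjamin et al. 2023). The approach here uses only the original question.

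## Appendix B: Relationship to existing models

*Ordered response in panels.* Manski (1987), Ferrer-i-Carbonell and Frijters (2004), Baetschmann et al. (2015) and Botosaru et al. (2023) study coefficients that are common to all individuals. Carro and Traferri (2014) allow individual effects in both the index and the thresholds, with normal shocks. The closest identification result I know is that of Mugnier and Wang (2024). They identify an unknown link and heterogeneous slopes in large two-way index models. My argument uses individual-specific thresholds instead, and applies with a single binary treatment and no time effects.

*Polynomial approximation.* Chernozhukov et al. (2013) show that identified sets can shrink rapidly with panel length. Davezies et al. (2021) and Beyhum et al. (2026) use polynomial approximation for average effects under a known link, and I borrow that device. Here the function to be approximated is itself unknown, which is the difficulty that Lemma 2 resolves.

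*Measurement theory.* Taking discrimination noise as a unit goes back to Edgeworth (1881) and Thurstone (1927). Uniqueness of additive representations, and periodic exceptions to it, are classical themes (Luce and Tukey 1964; Levine 1970). Theorem 1 belongs to that tradition, with gaps and effects that are unobserved and jointly distributed. Problem (4) resembles the transformations to additivity of Kruskal (1965) and Breiman and Friedman (1985). Layard et al. (2008) use residual variance to study a common reporting function.

*Subjective outcomes and ranks.* Goff (2022) compares thresholds to test his model, and notes that uniformly distributed thresholds independent of potential outcomes would yield unweighted effects. RICH requires neither uniformity nor independence. Theorem 4 applies his derivative argument to within-person rank comparisons, which Abrevaya (2000) and Lee (2008) use with common coefficients.

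## Appendix C: Extensions of the basic model

### C.1 Individual-specific volatility

Suppose that $H_{it}=h_i(X_{it})+\sigma_i\varepsilon_{it}$, where $\sigma_i>0$ is arbitrary and MOOD holds conditional on it. Dividing by $\sigma_i$ returns model (1). All assumptions and results then apply to $A_{ir}/\sigma_i$ and $\Delta_i/\sigma_i$.

Individual trade-offs $\Delta_{ix}/\Delta_{i1}$ do not involve $\sigma_i$, so their distribution is identified without any interpersonal comparison. If $\sigma_i$ is independent of $\Delta_i$ and $\mathbb E[1/\sigma_i]<\infty$, the signs and ratios of average effects are also unchanged.

### C.2 Serial dependence

Lemma 1 and Theorem 1 use independence over time only to ensure that frequencies converge to $u_{irx}$. They hold for any mood process with that property. Theorem 2 needs only $2m$ waves per treatment whose shocks are jointly independent.

### C.3 Shocks that depend on the treatment and the threshold

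Treatment might change the variance or shape of the shocks, and thresholds might fluctuate between waves. To allow both, suppose that reports are conditionally independent across waves, with

$$u_{irx}=F_{rx}(A_{ir}-\Delta_{ix}).$$

Each $F_{rx}$ is an unknown continuous, strictly increasing distribution function with mean zero.

**Proposition 1.** *Suppose that for each $x\ge1$, the support of $(A_i,\,B_i-A_i,\,\Delta_{ix})$ contains $\mathbb R\times O_x$ for a nonempty open set $O_x\subset\mathbb R^2$. Then a long panel identifies effects up to scale within this larger model.*

## Appendix D: Proofs

### D.1 Proof of Lemma 1

By the conditional law of large numbers, $u_i$ is a function of the observed sequence. It therefore has the same distribution under any rival. Equation (2) for the rival says that $\tilde F^{-1}(u_{ir0})-\tilde F^{-1}(u_{irx})$ almost surely does not depend on $r$. Substituting $u_{irx}=F(A_{ir}-\Delta_{ix})$ gives (3) and the stated assignments.

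Conversely, suppose (3) holds. Set

$$\tilde h_i(x):=D_{\Delta_{ix}}\psi(A_{ir}),\qquad\tilde\tau_i(r):=\psi(A_{ir}),\qquad\tilde\varepsilon_{it}:=\psi(\varepsilon_{it}).$$

This structure satisfies MONO and MOOD with distribution $\tilde F$. Since $\tilde\tau_i(r)-\tilde h_i(x)=\psi(A_{ir}-\Delta_{ix})$ and $\psi$ is strictly increasing, it produces exactly the original reports. ∎

### D.2 Proof of Theorem 1

Let $\Sigma$ be the support in LEVEL. Let $\Pi$ be the set of pairs $(\delta,d)$ such that $\delta$ is a gap and $d$ is an effect at one and the same point of $\Sigma$. The function $\psi$ in Lemma 1 is continuous, so (3) holds almost surely if and only if it holds throughout $\Sigma$. By LEVEL, this is equivalent to

$$D_\delta D_d\psi\equiv0\quad\text{for all }(\delta,d)\in\Pi. \tag{6}$$

Define

$$\Xi:=\{\xi\in\mathbb R:(1-e^{-\mathrm i\xi\delta})(1-e^{-\mathrm i\xi d})=0\text{ for all }(\delta,d)\in\Pi\}.$$

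At a given point of $\Sigma$, every gap–effect pair has a member in $c\mathbb Z$ exactly when all gaps or all effects are in $c\mathbb Z$. This is a closed condition. Hence a nonzero $\xi$ lies in $\Xi$ if and only if $2\pi/|\xi|$ is a grid.

*Necessity.* Let $c$ be a grid, and put $\psi(t):=t+\eta\sin(2\pi t/c)$ with $0<\eta<c/(2\pi)$. This increasing homeomorphism satisfies (6), so $\tilde F:=F\circ\psi^{-1}$ belongs to a rival. It is not affine, which proves necessity in (ii).

If the grid does not contain the effects, some point of $\Sigma$ has an effect $d\notin c\mathbb Z$. Then $D_d\psi$ is not constant. By LEVEL, no $\lambda$ gives $\tilde\Delta=\lambda\Delta$ throughout $\Sigma$. By continuity, none does so almost surely. This proves necessity in (i).

*Sufficiency.* If $\delta d=0$ for all pairs in $\Pi$, then every $c$ is a grid. The condition in (ii) fails, and the condition in (i) forces $\Delta_i=0$, in which case $\tilde\Delta_i=0$ too. So suppose some $(\delta_0,d_0)\in\Pi$ has $\delta_0d_0\ne0$. Then

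$$\Xi\subseteq(2\pi/\delta_0)\mathbb Z\cup(2\pi/d_0)\mathbb Z,$$

so $\Xi$ is locally finite.

Let $\psi$ correspond to a rival. By (6), $D_{d_0}\psi$ is continuous and periodic, hence bounded. Since $\psi$ is increasing, the measure $d\psi$ gives uniformly bounded mass to unit intervals. For any smooth compactly supported $\varphi$, the function $b:=\varphi*d\psi$ is therefore bounded. It also satisfies (6), so its distributional Fourier transform $\hat b$ is supported in $\Xi$.

Fix $\xi_0\in\Xi$. Take a smooth compactly supported $\chi$ that equals one near $\xi_0$ and whose support meets $\Xi$ only at $\xi_0$. A distribution supported at one point is a finite combination of derivatives of a Dirac mass. The inverse transform of $\chi\hat b$ is thus a polynomial times $e^{\mathrm i\xi_0t}$. It is also the convolution of $b$ with an integrable function, so it is bounded and the polynomial is constant. Hence $\hat b$ is a multiple of a Dirac mass near each point of $\Xi$.

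It follows that $D_db=0$ whenever $1-e^{-\mathrm i\xi d}$ vanishes on $\Xi$. Since $\varphi$ was arbitrary,

$$e^{\mathrm i\xi d}=1\text{ for all }\xi\in\Xi\quad\Longrightarrow\quad D_d\psi\text{ is constant.} \tag{7}$$

If $D_d\psi$ equals a constant $k(d)$ and $d\neq0$, monotonicity gives $\psi(t)/t\to k(d)/d$ as $t\to\infty$. The limit does not depend on $d$. Thus $k(d)=\lambda d$ for a single $\lambda>0$.

If every grid contains the effects, (7) applies to every effect on $\Sigma$, and $\tilde\Delta_i=\lambda\Delta_i$. If there is no grid, then $\Xi=\{0\}$ and (7) applies to every real $d$, so $\psi$ is affine. ∎

### D.3 Proofs of Corollaries 1 and 2

Under either hypothesis of Corollary 1, the probability that all gaps lie in $c\mathbb Z$ is zero for each $c$. Every grid must then contain the effects, which gives (a). If some effect is atomless, no grid can contain the effects, so there is no grid. Theorem 1(ii) then gives (b), because the group difference equals

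$$\mathbb E[A_{ir}\mid G_i=0]-\mathbb E[A_{ir}\mid G_i=1].$$

In Corollary 2, a number is a grid exactly when all gaps are almost surely multiples of it. By maximality of $c$, the gaps generate the group $c\mathbb Z$, so $\Xi=(2\pi/c)\mathbb Z$. By (7), $D_c\psi=\lambda c$ for some $\lambda>0$. If $jc\le d<(j+1)c$, strict monotonicity gives $jc\le D_d\psi/\lambda<(j+1)c$. ∎

### D.4 Proof of Lemma 2

Drop the index $i$ and put $\psi:=P_1\circ F$, so that $S^A_x=D_{\Delta_x}\psi(A)$. Define

$$c_x(\Delta):=\mathbb E[S^A_x\mid\Delta],\qquad\sigma_x^2(\Delta):=\operatorname{Var}(S^A_x\mid\Delta),\qquad\eta^2:=\sum_x\mathbb E[\sigma_x^2(\Delta)].$$

Given $\Delta$, the variable $S_x^A$ is a function of $A$, and $S^B_x$ is a function of $B$. Part i) of RICH therefore gives

$$\eta^2\le Q(P)/(1-\rho^2). \tag{8}$$

It remains to show that $c(\Delta)$ is nearly proportional to $\Delta$. Let $T$ be uniform on the middle half of $I$. For numbers $|d|,|d'|\le M$, define

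$$L(d,d'):=\mathbb E\int_{T-d'}^{T}D_d\psi(a)\,da.$$

If $\Psi$ is an antiderivative of $\psi$, the integral equals

$$\Psi(T)-\Psi(T-d)-\Psi(T-d')+\Psi(T-d-d').$$

Hence $L(d,d')=L(d',d)$.

We can also write $L(d,d')=d'\,\mathbb E[D_d\psi(T-Ud')]$, with $U$ uniform on $[0,1]$ and independent of $T$. The variable $T-Ud'$ lies in $I$ and has density at most $2/|I|$. By part ii) of RICH, its distribution is at most $2/\kappa$ times that of $A$ given $\Delta$. Jensen's inequality then gives

$$|L(\Delta_x,d')-d'c_x(\Delta)|^2\le\frac2\kappa\,d'^2\,\sigma_x^2(\Delta). \tag{9}$$

Let $\Delta'$ be an independent copy of $\Delta$. By the symmetry of $L$,

$$\Delta'_yc_x(\Delta)-\Delta_xc_y(\Delta')=\big[\Delta'_yc_x(\Delta)-L(\Delta_x,\Delta'_y)\big]-\big[\Delta_xc_y(\Delta')-L(\Delta'_y,\Delta_x)\big].$$

Square, take expectations, and sum over $x$ and $y$. By (9), the right side is at most $8\|\Delta\|^2\eta^2/\kappa$. The left side equals

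$$2\big(\|c\|^2\|\Delta\|^2-\langle c,\Delta\rangle^2\big)=2\|\Delta\|^2\,\|c-\mu\Delta\|^2,\qquad\mu:=\frac{\langle c,\Delta\rangle}{\|\Delta\|^2}.$$

(If $\|\Delta\|=0$, the lemma is trivial.) Thus $\|c-\mu\Delta\|^2\le4\eta^2/\kappa$. Since $S^A-c$ is orthogonal to functions of $\Delta$,

$$\|S^A-\mu\Delta\|^2=\eta^2+\|c-\mu\Delta\|^2\le5\eta^2/\kappa.$$

Combining this with (8) completes the proof. ∎

### D.5 Proof of Theorem 2

*(i)* The objective, the constraint, and the first two moments of $S^A(P)$ are linear combinations of terms

$$\mathbb E\prod_{x=0}^Ju_{ix}^{j_x}v_{ix}^{k_x},\qquad j_x+k_x\le2m.$$

For each $x$, multiply $\mathbf 1(R_{it}\le r)$ over the first $j_x$ waves with $X_{it}=x$, and $\mathbf 1(R_{it}\le s)$ over the next $k_x$ such waves. By MOOD, the expectation of the product over all $x$ is the required term.

*(ii)* Let $\psi_N(t):=\max\{-N,\min\{t,N\}\}$. Then $|D_d\psi_N|\le|d|$, and $D_d\psi_N(a)\to d$ as $N\to\infty$. By dominated convergence, using $\psi_N\circ F^{-1}$ in place of both polynomials gives an error tending to zero. This function extends continuously to $[0,1]$, so it is a uniform limit of polynomials. Hence $e_m\to0$.

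Let $P^\circ$ attain $e_m$. If $e_m\le\gamma\|\Delta\|/2$, then

$$\langle S^A(P^\circ),Z\rangle\ge\langle\Delta,Z\rangle-e_m\|Z\|\ge\frac1{2\lambda},\qquad\sqrt{Q(P^\circ)}\le2e_m.$$

A rescaling of $P^\circ$ is therefore feasible in (4). A nonnegative quadratic form attains its minimum on a finite-dimensional affine space, so a solution exists. Any solution has $\sqrt{Q(P^{(m)})}\le4\lambda e_m$.

By Lemma 2, $S^A(P^{(m)})=\mu\Delta+E$ with $\|E\|\le4K\lambda e_m$. The constraint reads $1=\mu/\lambda+\langle E,Z\rangle$, so

$$|\mu-\lambda|\,\|\Delta\|\le\lambda\|E\|\,\|Z\|\,\|\Delta\|=\|E\|/\gamma.$$

Since $\gamma\le1$, we obtain $\|S^A(P^{(m)})-\lambda\Delta\|\le2\|E\|/\gamma$, which gives (5).

*(iii)* Take expectations in (5). ∎

### D.6 Proof of Theorem 3

Apply the Hahn–Banach theorem in $L^1[-1,1]$ to the function $y$ and the span of $1,F,\dots,F^n$. It gives a measurable $\zeta$ with $|\zeta|\le1$ and

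$$\int_{-1}^1\zeta(y)F(y)^j\,dy=0\quad(0\le j\le n),\qquad\int_{-1}^1\zeta(y)\,y\,dy=\epsilon_n(F).$$

The functions $g_\pm:=(1\pm\zeta)/2$ are probability densities on $[-1,1]$. Extend them by zero.

In both populations, set $h_i(0)=0$ and $\Delta_{i1}=1$, and use the same nonrandom treatment path. Thresholds numbered $r$ or lower equal $A$, and the rest equal $B$. Each population has two groups of equal size.

- In the first group, $A$, $B$ and $\Delta_2$ are independent and uniform on $[-4,4]$, $[4,5]$ and $[-2,2]$ respectively.
- In the second group, $A=B$ is uniform on $[-1,1]$ and $\Delta_2=A-Y$. Here $Y$ is independent of $A$, with density $g_+$ in one population and $g_-$ in the other.

The first group is the same in both populations. Members of the second group use only the two extreme categories. They choose the lower one with probabilities $F(A)$, $F(A-1)$ and $F(Y)$ under the three treatments. The probability of any response pattern thus depends on $g_\pm$ only through $\mathbb E[F(Y)^j]$ for $j\le n$. These moments agree, which proves (ii). Also $\mathbb E[\Delta_2]=-\mathbb E[Y]/2=\mp\epsilon_n(F)/4$, which proves (iii).

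For (i), let $\nu$ be the distribution of $(A,B)$ in the first group. Given $\Delta_2=d$, the distribution of $(A,B)$ is $(\nu+\omega_d)/z_d$. Here $\omega_d$ is carried by the diagonal, with density $2g_\pm(a-d)$ for $a\in[-1,1]$, and $z_d$ is the total mass.

Since $z_d\le3$, part ii) of RICH holds with $I=[-4,4]$ and $\kappa=1/3$. The $A$-marginal of $\omega_d$ is at most 16 times that of $\nu$, and $A$ and $B$ are independent under $\nu$. Hence

$$z_d\operatorname{Var}(f(A)\mid d)\le17\operatorname{Var}_\nu f(A)\le17\int(f(a)-g(b))^2\,d\nu\le17\,z_d\,\mathbb E[(f(A)-g(B))^2\mid d].$$

This is part i) of RICH with $1-\rho^2=1/17$. ∎

### D.7 Proof of Corollary 3

In the stated class, $\Delta_{ix}$ is $Z_{ix}$ times a factor in $[1,C]$, so $\gamma\ge1/C$. Also $\|\Delta\|\ge\mathbb E[\Delta_{i1}]\ge1$ and $|\theta_2|\le2$. Inequality (5) and Jackson's theorem give a uniform error of $O(n^{-\alpha})$.

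For the lower bound, choose $F$ so that on $[1/4,3/4]$,

$$F^{-1}(u)=28\big(u-\tfrac12\big)+\eta\,n^{-\alpha}\sin(112\pi nu).$$

For a small $\eta>0$ that does not depend on $n$, this satisfies the derivative and norm bounds. We have $F(-7)=1/4$ and $F(7)=3/4$, so both populations of Theorem 3 are in the class.

The interval $[F(-1),F(1)]$ has length $1/14$ and consists of $4n$ periods of the sine. If $\deg p\le n$, then $p(u)-28(u-\frac12)$ changes sign within at most $n$ of these periods. In each of the others, the sine has the opposite sign on half the period. There the approximation error is at least $\eta n^{-\alpha}|\sin(112\pi nu)|$. Since $dy\ge du$, it follows that $\epsilon_n(F)\ge c\,n^{-\alpha}$ for a constant $c>0$. By Theorem 3, every estimand errs by at least $\epsilon_n(F)/4$ in one of the two populations. ∎

### D.8 Proof of Theorem 4

Let $\phi:=f\circ F^{-1}$. It extends continuously to $[0,1]$ with $\phi(0)=\phi(1)=0$, and $\int_0^1\phi=\int f^2$. It is concave, because its derivative $(\log f)'\circ F^{-1}$ is nonincreasing.

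Fix an individual. Put $u_r(x):=F(\tau_i(r)-h_i(x))$, with $u_{-1}:=0$ and $u_{\bar R}:=1$, and let $p_r:=u_r-u_{r-1}$. This individual's expected sign is

$$\sum_rp_r(x)\,[1-u_r(x')-u_{r-1}(x')].$$

Its gradient in $x'$ is bounded by $2\sup f\cdot|\nabla h_i(x')|$, so we may differentiate under the population expectation. This gives the stated formula with

$$w_i(x)=\frac{\sum_rp_r\,[\phi(u_r)+\phi(u_{r-1})]/2}{\int_0^1\phi}.$$

The numerator is a trapezoid sum for the denominator.

By concavity, $\phi(u)=\int\min(u,t)\,(1-\max(u,t))\,d\beta(t)$ for the nonnegative measure $\beta=-\phi''$. For fixed $t$, the integrand is a tent function with area $t(1-t)/2$. If $t$ lies in the cell $[a,b]=[u_{r-1},u_r]$, the trapezoid sum falls short of this area by $(t-a)(b-t)/2$. For $a<t<b$,

$$\frac{b-a}{(t-a)(b-t)}=\frac1{t-a}+\frac1{b-t}\ge\frac1t+\frac1{1-t}=\frac1{t(1-t)}.$$

The relative shortfall is therefore between $0$ and $b-a\le p_i^*(x)$. Integrating over $\beta$ gives the bounds on $w_i(x)$.

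If $r_i$ is strictly increasing, the individual's expected sign is

$$2\int F\big(e+h_i(x')-h_i(x)\big)f(e)\,de-1.$$

Differentiating at $x'=x$ gives $w_i(x)=1$. ∎

### D.9 Proof of Proposition 1

Fix $x$ and a rival. Let $\psi_1,\dots,\psi_4$ be the maps $\tilde F^{-1}\circ F$ for the indices $r0$, $rx$, $s0$ and $sx$ respectively. As in Lemma 1, and by continuity,

$$\psi_1(a)-\psi_2(a-d)=\psi_3(a+\delta)-\psi_4(a+\delta-d)$$

for all $a\in\mathbb R$ and $(\delta,d)\in O_x$. Convolving in $a$ with a smooth compactly supported density preserves this equation, so suppose first that the four functions are smooth.

Applying $\partial_\delta\partial_d$ gives $\psi_4''=0$ on $\mathbb R$. Applying $\partial_\delta$, $\partial_d$ and $\partial_a$ in turn shows that $\psi_3$, $\psi_2$ and $\psi_1$ have the same constant slope as $\psi_4$. Letting the smoothing vanish, the original functions are affine with a common slope $\lambda>0$. This slope does not depend on $x$, because $\psi_1$ does not.

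Each map carries a mean-zero distribution to a mean-zero distribution, so all intercepts are zero. Hence

$$\tilde\Delta_{ix}=\psi_1(A_i)-\psi_2(A_i-\Delta_{ix})=\lambda\Delta_{ix}.\qquad∎$$
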